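\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\co}{\colon\thinspace}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\simp}[1]{\Vert #1 \Vert_{\Delta}}
\newcommand{\hyp}{\mathrm{hyp}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title[Growth by counting]{Growth in the universal cover\\ by counting points of a net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a Riemannian metric on a closed hyperbolic manifold $M$. Alpert proved that if $(\Vol(M,g))^2$ is small compared with the simplicial volume of $M$, then for every $r \geq 1$ the universal cover of $(M,g)$ contains an $r$-ball with at least the volume of a hyperbolic $r$-ball. Zhang later removed the square from the hypothesis. We give a short proof of both theorems. It replaces separating hypersurfaces by sets of vertices in a finite graph, and it obtains exponential growth from one minimal choice of such a set.
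\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, oriented, connected manifold of dimension $n \geq 2$ that admits a hyperbolic metric, and $g$ is an arbitrary Riemannian metric on $M$. We write $\widetilde{M}$ for the universal cover of $(M,g)$ and $\simp{M}$ for the simplicial volume. For a Riemannian manifold $Y$, we write $V_r(Y)$ for the supremum of the volumes of its balls of radius $r$. Our aim is a simple proof of the following theorem of Alpert.

\begin{theorem}[Main theorem; Theorem 1 of \cite{alpert24}]\label{thm:alpert}
There is a constant $\delta_n > 0$, depending only on $n$, such that $(\Vol(M,g))^2 < \delta_n \simp{M}$ implies
\[V_r(\widetilde{M}) \geq V_r(\mathbb{H}^n) \quad \text{for all } r \geq 1.\]
\end{theorem}

The same argument proves the stronger statement below, which was proposed by Guth~\cite{guth11} and recently established by Zhang.

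\begin{theorem}[\cite{zhang26}]\label{thm:zhang}
There is a constant $\varepsilon_n > 0$, depending only on $n$, such that $\Vol(M,g) < \varepsilon_n \simp{M}$ implies
\[V_r(\widetilde{M}) \geq V_r(\mathbb{H}^n) \quad \text{for all } r \geq 1.\]
\end{theorem}

Guth proved Theorem~\ref{thm:zhang} for the radius $r = 1$ in~\cite{guth11}, and Karam proved it for surfaces in~\cite{karam15}. Sabourau reached the conclusion in all dimensions when $\Vol(M,g)$ itself is less than a dimensional constant~\cite{sabourau22}. Behind these results is Guth's sharp conjecture that $\Vol(M,g) < \Vol(M,\hyp)$ forces $V_r(\widetilde{M}) > V_r(\mathbb{H}^n)$ for every $r > 0$. Besson, Courtois, and Gallot give this inequality when $r$ is large depending on $g$~\cite{besson95}, and Chodosh and Vikman have proved the conjecture for $n = 2$~\cite{chodosh26}.

Section~\ref{sec:earlier} compares our proof with the earlier ones and lists the classical facts that we quote. Section~\ref{sec:net} bounds the simplicial volume by the size of a subset of a net. Section~\ref{sec:filtration} contains the two counting lemmas at the center of the argument. Section~\ref{sec:main} proves Theorems~\ref{thm:alpert} and~\ref{thm:zhang}, and Section~\ref{sec:open} raises a question that the method leaves open.

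\section{Relationship with the proofs of Alpert and Zhang}\label{sec:earlier}

Both earlier proofs use Papasoglu's method~\cite{papasoglu20}, in the form developed in~\cite{alpert22}. They construct polyhedra $M = Z_n \supseteq \cdots \supseteq Z_0$, each of nearly least area among the suitably transverse hypersurfaces that cut the previous one into small pieces. A triangulation adapted to these polyhedra and Gromov's Amenable Reduction Lemma give $\simp{M} \leq 2^n \cdot \#Z_0$. Alpert then obtains exponential growth from Sabourau's argument, which uses the Margulis function and a uniform Tits alternative. Zhang instead bounds from below the volumes of neighborhoods of subsets of $Z_0$, which requires slicing the polyhedra by piecewise affine approximations of distance functions. He derives a local bound on the size of $Z_0$ and then applies a padded partition to $Z_0$.

We keep the filtration but build it inside a finite net $P \subseteq M$, regarded as a graph. Minimizers then exist, and there are no questions of transversality or approximation. The proof has three steps.
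\begin{enumerate}
\item The simplicial volume is at most a constant times $\#Z_0$, where the constant does not depend on how fine the net is (Lemma~\ref{lem:straighten}).
\item If $A \subseteq Z_0$, then the $nL$-neighborhood of $A$ in the graph has at least $L^n \cdot \#A$ vertices, provided that it carries no noncontractible loop (Lemma~\ref{lem:exchange}).
\item If $L^n \cdot \#Z_0$ is much larger than $\#P$, we take a minimal subset of $Z_0$ whose neighborhood is much smaller than Step~(2) would allow. Balls around any point of this subset grow exponentially (Lemma~\ref{lem:growth}).
\end{enumerate}

Step~(1) combines the straightening argument of~\cite{alpert22}, which goes back to Gromov, with a partition of unity estimate in the spirit of Gromov's smoothing technique~\cite{gromov82}. Step~(2) uses the discrete form of Papasoglu's method due to Avvakumov, Balitskiy, Hubard, and Karasev~\cite{abhk}, from whom we take the notion of an inessential set and the exchange of a ball for its boundary. The idea of applying the exchange to neighborhoods of subsets of $Z_0$, and not just to balls, is Zhang's. Our contributions are to carry out the whole argument on a net and to replace the local bound and the padded partition by Step~(3). Passing to a minimal dense subobject is a familiar device in combinatorics, and Karam uses a related induction for metric graphs in~\cite[Section 4]{karam15}.

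Apart from the de Rham theorem, recalled in the next section, we quote only the following facts. Proofs of the first two can be found in~\cite[Chapters C and D]{benedetti92}.

\begin{theorem}\label{thm:classical}
Let $v_n < \infty$ be the supremum of the volumes of geodesic $n$-simplices in $\mathbb{H}^n$.
\begin{enumerate}[(a)]
\item \textup{(Gromov--Thurston)} We have $\Vol(M,\hyp) = v_n \simp{M}$.
\item \textup{(Kazhdan--Margulis)} The volume $\Vol(M,\hyp)$ has a positive lower bound depending only on $n$. Hence $\simp{M} \geq \beta_n$ for some $\beta_n > 0$.
\item \textup{(Malcev~\cite{malcev40})} Finitely generated linear groups, such as $\pi_1(M)$, are residually finite.
\end{enumerate}
\end{theorem}

\section{Straightening on a net}\label{sec:net}

Distances, balls, and volumes refer to $g$ unless we say otherwise, and $\sys M$ is the least length of a noncontractible loop. Let $\omega_n$ be the volume of the Euclidean unit ball. We call $h > 0$ \textbf{\textit{small}} if $12h$ is less than the injectivity radius of $M$, and every ball of radius $\rho \leq 5h$ has volume between $\frac{1}{2}\omega_n\rho^n$ and $2\omega_n\rho^n$. Because $M$ is compact, every $h$ close enough to zero is small.

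Fix a small $h$, and let $P \subseteq M$ be a maximal set of points at pairwise distances at least $h$. The open $h$-balls around the points of $P$ cover $M$, and the open $\frac{h}{2}$-balls are disjoint. By comparing volumes, every ball of radius $4h$ contains at most $D = 4 \cdot 9^n$ points of $P$.

Let $X$ be the simplicial complex whose simplices are the subsets of $P$ with all pairwise distances less than $4h$. Define $\widetilde{X}$ in the same way from the preimage $\widetilde{P}$ of $P$ in $\widetilde{M}$. Loops of length less than $12h$ are contractible, so a simplex of $X$ lifts uniquely to $\widetilde{X}$ once a lift of one vertex is chosen. Thus $\Gamma = \pi_1(M)$ acts freely on $\widetilde{X}$ with quotient $X$.

We regard edge paths in $X$ as paths in $M$ by replacing each edge with the shortest geodesic between its ends. A set $Y \subseteq P$ is \textbf{\textit{inessential}} if every closed edge path with all its vertices in $Y$ is contractible in $M$.

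To compute with $X$ we use Whitney's explicit form of the de Rham theorem; see~\cite[Chapter IV]{whitney57}, or~\cite[Chapter 2]{dupont78} for general complexes. A differential form on $X$ is a smooth form on each closed simplex, compatible with restriction to faces. Let $t_p$, for $p \in P$, be the barycentric coordinates. We order the vertices of each $n$-simplex $\sigma = [p_0, \ldots, p_n]$ and put
\[W_\sigma = n! \sum_{i=0}^n (-1)^i\, t_{p_i}\, dt_{p_0} \wedge \cdots \wedge \widehat{dt_{p_i}} \wedge \cdots \wedge dt_{p_n}.\]

\begin{theorem}[Whitney]\label{thm:whitney}
Integration over simplices identifies the de Rham cohomology of a finite simplicial complex with its real cohomology. If $\theta$ is a real simplicial $n$-cocycle, then $\sum_\sigma \theta(\sigma) W_\sigma$ is a closed form that represents the class of $\theta$.
\end{theorem}

\begin{lemma}\label{lem:straighten}
There is a constant $C_n$, depending only on $n$, with the following property. If $Z \subseteq P$ and $P \setminus Z$ is a disjoint union of $n$ inessential sets $Y_1, \ldots, Y_n$, then
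\[\simp{M} \leq C_n \cdot \#Z.\]
\end{lemma}

\begin{proof}
We factor the identity of $M$, up to homotopy, as $F \circ \Phi$, where $\Phi \co M \to X$ has controlled derivative and $F \co X \to M$ flattens every $n$-simplex that misses $Z$.

Fix a smooth function $\chi \co [0,\infty) \to [0,1]$ that equals $1$ on $[0,1]$, vanishes on $[\frac{3}{2},\infty)$, and has $\abs{\chi'} \leq 3$. For $p \in P$ let $\psi_p = \chi(d(p,\cdot)/h)$ and $\phi_p = \psi_p / \sum_q \psi_q$. The denominator is at least $1$ and has at most $D$ nonzero terms near any point, so $\abs{d\phi_p} \leq 6D/h$. The functions $\phi_p$ are the barycentric coordinates of a map $\Phi \co M \to X$, which is locally a smooth map into one closed simplex. The lifted partition of unity gives an equivariant lift $\widetilde{M} \to \widetilde{X}$. For $\sigma = [p_0, \ldots, p_n]$, the form $\Phi^*W_\sigma$ has norm at most $n!\,(6D/h)^n$ and vanishes outside $B(p_0,2h)$. Therefore
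\begin{equation}\label{eq:coefficient}
\abs{\int_M \Phi^*W_\sigma} \leq 2\omega_n\, n!\,(12D)^n.
\end{equation}

To define $F$, divide $\widetilde{P}$ into clusters. Each point over $Z$ is a cluster by itself, and for each $i$, each connected component of the graph spanned by the points over $Y_i$ is a cluster. The group $\Gamma$ permutes the clusters freely. Indeed, if $\gamma \neq 1$ preserved a cluster over $Y_i$, then a path in that cluster from a vertex $p$ to $\gamma p$ would project to a noncontractible closed path in $Y_i$. Hence there is a $\Gamma$-equivariant map $\widetilde{P} \to \mathbb{H}^n$ that is constant on each cluster. Extend it over each simplex of $\widetilde{X}$ by taking convex combinations in Minkowski space and projecting radially to the hyperboloid $\mathbb{H}^n$. The extension is equivariant, so it descends to a map $F \co X \to M$. The composition $F \circ \Phi$ lifts to an equivariant self-map of $\mathbb{H}^n$, so it is homotopic to the identity along hyperbolic geodesics.

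Let $\Omega$ be the hyperbolic volume form on $M$, and let $\theta$ be the cocycle $\theta(\sigma) = \int_\sigma F^*\Omega$. This number is the signed volume of a geodesic simplex, so $\abs{\theta(\sigma)} \leq v_n$. If $\sigma$ has no vertex in $Z$, then two of its $n+1$ vertices lie in the same $Y_i$. In a lift of $\sigma$ these two vertices belong to one cluster, so the geodesic simplex is degenerate and $\theta(\sigma) = 0$. Thus $\theta$ is nonzero on at most $D^n \cdot \#Z$ simplices. By Theorem~\ref{thm:classical}(a), Theorem~\ref{thm:whitney}, and~\eqref{eq:coefficient},
\begin{align*}
v_n\simp{M} = \int_M \Omega = \langle [\theta], \Phi_*[M] \rangle &= \sum_\sigma \theta(\sigma) \int_M \Phi^*W_\sigma\\
&\leq D^n \cdot \#Z \cdot v_n \cdot 2\omega_n\, n!\,(12D)^n. \qedhere
\end{align*}
\end{proof}

\section{Separating filtrations of a net}\label{sec:filtration}

For $A \subseteq P$ and an integer $t \geq 0$, let $N_t(A)$ be the set of vertices that can be reached from $A$ along at most $t$ edges. The arguments in this section use only two properties of inessential sets, both immediate from the definition. A subset of an inessential set is inessential, and so is the union of two disjoint inessential sets with no edge between them.

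We define a filtration
\[P = Z_n \supseteq Z_{n-1} \supseteq \cdots \supseteq Z_0\]
by choosing $Z_{i-1}$ to be a subset of $Z_i$ of least cardinality such that $Z_i \setminus Z_{i-1}$ is inessential. Such a subset exists because the empty set is inessential. Fix an integer $L \geq 1$, and put $s = nL$.

\begin{lemma}\label{lem:exchange}
If $A \subseteq Z_0$ and $N_s(A)$ is inessential, then $\#N_s(A) \geq L^n \cdot \#A$.
\end{lemma}

\begin{proof}
Fix $i$ with $1 \leq i \leq n$, and let $E = N_{(i-1)L}(A)$. For $1 \leq t \leq L$, let $S_t = N_t(E) \setminus N_{t-1}(E)$, and consider the competitor
\[Z' = (Z_{i-1} \setminus N_{t-1}(E)) \cup (Z_i \cap S_t).\]
The set $Z_i \setminus Z'$ has one part inside $N_{t-1}(E) \subseteq N_s(A)$, and the rest lies in $Z_i \setminus Z_{i-1}$ and outside $N_t(E)$. Both parts are inessential, and no edge joins them, so $Z_i \setminus Z'$ is inessential. By minimality $\#Z' \geq \#Z_{i-1}$, and hence
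\[\#(Z_i \cap S_t) \geq \#(Z_{i-1} \cap N_{t-1}(E)) \geq \#(Z_{i-1} \cap E).\]
The sets $S_1, \ldots, S_L$ are disjoint subsets of $N_{iL}(A)$, so summing over $t$ gives
\[\#(Z_i \cap N_{iL}(A)) \geq L \cdot \#(Z_{i-1} \cap N_{(i-1)L}(A)).\]
Chaining these inequalities for $i = 1, \ldots, n$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $K > 0$, and suppose that $L^n \cdot \#Z_0 > K \cdot \#P$. Then there is a vertex $x$ such that
\[\#N_{(2j+1)s}(x) \geq L^n K^j\]
for every integer $j \geq 0$ for which $N_{(2j+1)s}(x)$ is inessential.
\end{lemma}

\begin{proof}
Call a set $A \subseteq Z_0$ \textbf{\textit{crowded}} if $L^n \cdot \#A > K \cdot \#N_s(A)$. The set $Z_0$ is crowded and the empty set is not. Let $A$ be a minimal crowded set, let $x$ be any point of $A$, and put $A_i = A \cap N_{2is}(x)$ for $i \geq 0$.

The sets $N_s(A_i)$ and $N_s(A \setminus A_{i+1})$ are disjoint, because the first lies inside $N_{(2i+1)s}(x)$ and the second lies outside it. Also $A \setminus A_{i+1}$ is a proper subset of $A$, so it is not crowded. Therefore
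\begin{align*}
L^n \cdot \#A > K \cdot \#N_s(A) &\geq K \cdot \#N_s(A_i) + K \cdot \#N_s(A \setminus A_{i+1})\\
&\geq K \cdot \#N_s(A_i) + L^n \cdot \#(A \setminus A_{i+1}),
\end{align*}
which says that $L^n \cdot \#A_{i+1} > K \cdot \#N_s(A_i)$.

Now suppose that $N_{(2j+1)s}(x)$ is inessential. For every $i \leq j$, Lemma~\ref{lem:exchange} gives $\#N_s(A_i) \geq L^n \cdot \#A_i$, and so $\#A_{i+1} > K \cdot \#A_i$. Since $A_0 = \{x\}$, we get $\#A_j \geq K^j$, and thus
\[\#N_{(2j+1)s}(x) \geq \#N_s(A_j) \geq L^n K^j. \qedhere\]
\end{proof}

\section{Main proof}\label{sec:main}

Converting Lemma~\ref{lem:growth} from numbers of vertices to volumes gives the following statement.

\begin{theorem}\label{thm:growth}
There are constants $b_n, c_n > 0$, depending only on $n$, with the following property. Suppose that $K > 0$ and $K \cdot \Vol(M,g) < c_n\simp{M}$. Then for every integer $m \geq 1$ there is a point $\widetilde{x} \in \widetilde{M}$ such that
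\[\Vol B(\widetilde{x}, j) \geq b_nK^j \quad \text{for } j = 1, \ldots, m.\]
\end{theorem}

We first deduce the theorems of the introduction from it.

\begin{proof}[Proof of Theorems~\ref{thm:alpert} and~\ref{thm:zhang}]
Because $V_r(\mathbb{H}^n) \leq 2\omega_ne^{(n-1)r}$, we can choose $K$, depending only on $n$, so that $b_nK^j \geq V_{j+1}(\mathbb{H}^n)$ for all $j \geq 1$. Let $\varepsilon_n = c_n/K$. If $\Vol(M,g) < \varepsilon_n\simp{M}$ and $r \geq 1$, then Theorem~\ref{thm:growth} with $m = \lfloor r \rfloor$ gives
\[V_r(\widetilde{M}) \geq b_nK^m \geq V_{m+1}(\mathbb{H}^n) \geq V_r(\mathbb{H}^n).\]
This proves Theorem~\ref{thm:zhang}.

For Theorem~\ref{thm:alpert}, let $\delta_n = \beta_n\varepsilon_n^2$, with $\beta_n$ as in Theorem~\ref{thm:classical}(b). Then the hypothesis gives
\[(\Vol(M,g))^2 < \beta_n\varepsilon_n^2\simp{M} \leq (\varepsilon_n\simp{M})^2,\]
so Theorem~\ref{thm:zhang} applies.
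\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $b_n = \frac{1}{2}\omega_n(30n)^{-n}$ and $c_n = b_n/C_n$, where $C_n$ comes from Lemma~\ref{lem:straighten}.

Only finitely many nontrivial conjugacy classes of $\pi_1(M)$ contain loops of length at most $2m$. By Theorem~\ref{thm:classical}(c), some normal subgroup of finite index avoids all of them. Passing to the corresponding cover multiplies $\Vol(M,g)$ and $\simp{M}$ by the same number and does not change $\widetilde{M}$. So we may assume that $\sys M > 2m$.

Choose the integer $L$ so large that $h = 1/(15nL)$ is small, and construct $P$ and its filtration as above. The $\frac{h}{2}$-balls around the points of $P$ are disjoint, and each has volume at least $b_nL^{-n}$. The set $P \setminus Z_0$ is the disjoint union of the $n$ inessential sets $Z_i \setminus Z_{i-1}$, so Lemma~\ref{lem:straighten} applies to $Z_0$. Together these facts give
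\[K \cdot \#P \leq \frac{L^nK \cdot \Vol(M,g)}{b_n} < \frac{L^n\simp{M}}{C_n} \leq L^n \cdot \#Z_0.\]
Let $x$ be the vertex provided by Lemma~\ref{lem:growth}.

Fix $j$ with $1 \leq j \leq m$, and put $t = (2j+1)nL$. Note that $4ht \leq \frac{4}{5}j$ and $h \leq \frac{1}{30}$. Given a closed edge path in $N_t(x)$, join each of its vertices to $x$ by a path of at most $t$ edges. This expresses it, up to conjugation, as a product of loops of length at most $4h(2t+1) < 2j < \sys M$. Hence $N_t(x)$ is inessential, and Lemma~\ref{lem:growth} gives $\#N_t(x) \geq L^nK^j$. The $\frac{h}{2}$-balls around the points of $N_t(x)$ lie in $B(x,j)$, because $4ht + \frac{h}{2} < j$. Therefore
\[\Vol B(x,j) \geq L^nK^j \cdot b_nL^{-n} = b_nK^j.\]
For any lift $\widetilde{x}$ of $x$, the ball $B(\widetilde{x},j)$ maps onto $B(x,j)$ by a local isometry, so its volume is at least as large.
\end{proof}

The proof also shows that one center serves for all radii. Use deck transformations to move the points given by Theorem~\ref{thm:growth} for $m = 1, 2, \ldots$ into a compact set, and let $\widetilde{x}$ be a limit point. The volume of a ball depends continuously on its center, so under the hypothesis of either Theorem~\ref{thm:alpert} or Theorem~\ref{thm:zhang} we have $\Vol B(\widetilde{x},r) \geq V_r(\mathbb{H}^n)$ for every $r \geq 1$.

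\section{Open questions}\label{sec:open}

Our constants are far from sharp, and the argument does not approach Guth's sharp conjecture. A more modest problem concerns the finite cover in the proof of Theorem~\ref{thm:growth}. For estimates at a single radius, Braun and Sauer~\cite{braun21} and Alpert~\cite{alpert22} dispense with residual finiteness by working on a bundle over $M$ whose fiber is a Cantor set. Our filtration and our minimal crowded set are both chosen using the finiteness of $P$, so they would need measurable substitutes in that setting.

\begin{question}
Does Theorem~\ref{thm:growth} hold for every closed, oriented, connected Riemannian manifold, with no assumption on its fundamental group?
\end{question}

\end{document}
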